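# A short proof of the bifurcation theorem for perturbed self-shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Sun showed that a generic inward or outward perturbation of a closed self-shrinker with nontrivial intermediate homology develops a cylindrical singularity, collapsing from inside or outside respectively. We give a short proof, in all dimensions, that uses only smooth flows. The main point is a direct argument that tangent flows are smooth and have multiplicity one. Huisken's formula bounds the mean curvature outside a set of small area, and noncollapsing puts all the remaining points of a small ball on a single graph. No structure theory for mean convex flows is needed.

## 1. Introduction

Let $M\subset\mathbb R^{n+1}$, $n\ge2$, be a smooth closed connected embedded hypersurface with outer unit normal $\mathbf n$. Its *rescaled mean curvature* is $\widetilde H=H-\frac12\langle x,\mathbf n\rangle$, and $M$ is a *self-shrinker* if $\widetilde H=0$.

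Let $(M_t)_{-1\le t<T}$ be the maximal smooth mean curvature flow with $M_{-1}=M$. A point $x_0$ is *singular* if the second fundamental form $A$ is unbounded in every spacetime neighbourhood of $(x_0,T)$. The rescalings about $(x_0,T)$ are
$$M^\lambda_t=\lambda\,(M_{T+t/\lambda^2}-x_0),\qquad t<0 .$$

**Theorem.** *Suppose that either*

1. *$\widetilde H>0$ on $M$, or*
2. *$\widetilde H<0$ on $M$, and $M$ is not diffeomorphic to $S^n$.*

*Then $T<0$ and there is a singular point. At every singular point, every sequence $\lambda\to\infty$ has a subsequence along which the flows $M_t^\lambda$ converge, locally smoothly and with multiplicity one, to $\sqrt{-t}\,\Gamma$. Here $\Gamma$ is a rotation of $S^m(\sqrt{2m})\times\mathbb R^{n-m}$ with $1\le m\le n$, and $m<n$ unless $M$ is diffeomorphic to $S^n$.*

*In case 1 the outer normals of $M^\lambda_{-1}$ converge to the outer normal of $\Gamma$ (collapse from inside). In case 2 they converge to its negative (collapse from outside).*

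This contains the main theorem of Lin and Sun [LS, Theorem 1.1]. There $M$ is a normal graph over a closed embedded self-shrinker $\Sigma$ with $H_k(\Sigma;\mathbb Q)\ne0$ for some $1\le k\le n-1$. By their definition, $M$ is a generic inward perturbation if $\widetilde H>0$ and a generic outward perturbation if $\widetilde H<0$. Closed embedded self-shrinkers are connected, by the avoidance principle. Since $M$ is diffeomorphic to $\Sigma$, it is connected and is not a sphere, so the Theorem applies. The inequality $T<0$ is their statement that the rescaled flow becomes singular in finite time.

### Previous work

The main difficulty is to show that tangent flows are smooth and have multiplicity one. Lin and Sun quote this from Hershkovits and White [HW], whose result adapts White's theory of mean convex flows [W1, W2]. They obtain $T<0$ from [CIMW] in the inward case, and by a linking argument in the outward case.

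The simplest alternative I know in all dimensions is the method of Haslhofer and Kleiner [HK]. It is sketched for this problem in [LS], and was carried out for star-shaped and related flows by L. Lin [Li]. Starting from Andrews' noncollapsing estimate [An], it passes through half-space convergence, one-sided minimization, a local curvature estimate, a convexity estimate, a global convergence theorem, and a structure theorem for ancient flows.

There are also results under further restrictions.

- Colding, Ilmanen, Minicozzi and White [CIMW] treated case 1 for entropy below $3/2$, using varifold regularity theory.
- Chodosh, Choi, Mantoulidis and Schulze [CCMS] showed, for $2\le n\le6$, that the ancient flow on one side of a compact shrinker has only cylindrical singularities and is smooth and star-shaped at time $0$.
- For $n=2$, multiplicity one holds with no curvature assumption, by Bamler and Kleiner [BK]. Sun, Wang and Xue [SWX] recently gave another proof at the first singular time.

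### What is new

The new step is Proposition 4, together with the elementary Lemma 3. It goes directly from noncollapsing to curvature bounds for the rescalings, and so replaces the whole chain of results from [HK] listed above. That theory, like White's, also describes general limit flows and later singular times. The bifurcation theorem needs neither, and we do not recover them.

The other two lemmas use known ideas and are proved in full.

- Lemma 1 is Andrews' estimate, with $H$ replaced by another positive solution of the linearized equation, as suggested in [An, ALM]. That solution goes back to Smoczyk [Sm]. Working with the unrescaled flow and a reflection (compare [ALM, Br]) reduces the appendix of [LS] to a few lines.
- Lemma 2 uses star-shapedness at time $0$, an idea from [BW, CCMS], in place of the linking argument.

As a by-product, $M$ need not be close to a shrinker, and the homology assumption weakens to "not a sphere".

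## 2. Standard tools

For a unit normal $\nu$, put $A=d\nu$ and $H=\operatorname{tr}A$. The flow is $\partial_tx=-H\nu=\Delta x$. With $\Box=\partial_t-\Delta$, we have [H1]
$$\Box x=0,\qquad \Box\nu=|A|^2\nu,\qquad \Box H=|A|^2H,\qquad \Box|A|\le|A|^3\ \text{ where }A\neq0. \tag{1}$$
The flow stays embedded and remains in a fixed ball $B_D$. Also $T<\infty$, and $\max|A|\to\infty$ as $t\to T$, so singular points exist. Local bounds on $|A|$ give interior bounds on all its derivatives [EH].

For a Borel subset $E$ of a hypersurface, write
$$F_{q,\tau}(E)=\int_E\rho_{q,\tau},\qquad \rho_{q,\tau}(x)=(4\pi\tau)^{-n/2}e^{-|x-q|^2/4\tau}.$$
We use three classical theorems, all of which are also used in [LS].

**Monotonicity** (Huisken [H2]). For a smooth closed flow and $t<t_0$,
$$\frac d{dt}F_{q,t_0-t}(M_t)=-\int_{M_t}\Big(H-\frac{\langle x-q,\nu\rangle}{2(t_0-t)}\Big)^2\rho_{q,t_0-t}.$$

**Local regularity** (White [W3]; see [HK, Appendix C] for a half-page proof). There are $\varepsilon,C_0>0$, depending only on $n$, with the following property. Let $(N_t)$ be a smooth closed flow on $[s,t_0]$, where $s\le t_0-2r^2$, and let $p\in N_{t_0}$. If
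$$F_{q,t-s}(N_s)\le1+\varepsilon\quad\text{whenever } |q-p|\le r,\ \ t_0-r^2\le t\le t_0,$$
then $|A|(p,t_0)\le C_0/r$.

By monotonicity, this hypothesis implies the usual one, that all Gaussian density ratios with these centres $(q,t)$ and scales at most $r$ are at most $1+\varepsilon$.

**Classification** (Huisken; Colding–Minicozzi [CM1, Theorem 0.17]). Consider a smooth complete connected embedded hypersurface with polynomial volume growth and $H=\frac12\langle x,\nu\rangle\ge0$. It is a rotation of $S^m(\sqrt{2m})\times\mathbb R^{n-m}$ for some $0\le m\le n$, where $m=0$ means a hyperplane through the origin.

## 3. Noncollapsing and the singular time

From now on, **take $\nu=\mathbf n$ in case 1 and $\nu=-\mathbf n$ in case 2**, and compute $H$ with respect to $\nu$. In both cases the function
$$\psi=-2tH-\langle x,\nu\rangle$$
is positive at $t=-1$. By (1), $\Box\langle x,\nu\rangle=|A|^2\langle x,\nu\rangle-2H$, so $\Box\psi=|A|^2\psi$. By the maximum principle, $\psi>0$ on $[-1,T)$.

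**Lemma 1.** *For a sufficiently large constant $c$, the function $u=ce^t\psi$ satisfies*
$$|A|<u,\qquad 2|\langle x-y,\nu(x)\rangle|<u(x)\,|x-y|^2$$
*for all $t\in[-1,T)$ and all distinct $x,y\in M_t$.*

*Proof.* Since $M$ is compact and embedded, we can choose $c$ so that both inequalities hold at $t=-1$. Note that $\Box u=|A|^2u+u$. At a first zero of $u-|A|$ we would have $0\ge\Box(u-|A|)\ge u>0$. Hence $|A|<u$ at all times.

Put $v=x-y$ and
$$Z(x,y,t)=\tfrac12u(x)|v|^2-\langle v,\nu(x)\rangle .$$
Since $|A|<u$, Taylor's theorem gives $Z>0$ for distinct nearby $x,y$, uniformly on compact time intervals. So if $Z$ does not stay positive off the diagonal, it has a first zero $(x,y,t)$ with $x\ne y$. We compute there, with $u$ and $\nu$ evaluated at $x$.

Let $e_i$ be orthonormal principal directions at $x$, with principal curvatures $\kappa_i$, and put $v_i=\langle v,e_i\rangle$. The spatial first derivatives of $Z$ vanish, so
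$$\nu-uv\perp T_yM_t,\qquad \nabla_iu=-2(u-\kappa_i)\,v_i/|v|^2. \tag{2}$$
Let $\sigma$ be the reflection in $v^\perp$. The equation $Z=0$ says that $\sigma\nu=\nu-uv$. By (2), the vectors $\sigma e_i$ therefore form an orthonormal basis of $T_yM_t$.

Move $x$ and $y$ along geodesics with initial velocities $e_i$ and $\sigma e_i$. Then $v'=2v_iv/|v|^2$ and $\nu'=\kappa_ie_i$. The second derivative of $Z$ along this path is
$$Z_i''=\tfrac12|v|^2u''+\langle uv-\nu,v''\rangle-\langle v,\nu''\rangle+4v_i\nabla_iu+4(u-\kappa_i)\frac{v_i^2}{|v|^2}.$$
By (2), the last two terms add up to $-4(u-\kappa_i)v_i^2/|v|^2\le0$. Summing over $i$ turns $u''$, $\nu''$ and $v''$ into $\Delta u$, $\Delta\nu$ and $\Delta x-\Delta y=\partial_tv$. Hence
$$0\ \ge\ \partial_tZ-\sum_iZ_i''\ \ge\ \tfrac12|v|^2\,\Box u-\langle v,\Box\nu\rangle\ =\ |A|^2Z+\tfrac12u|v|^2\ >\ 0,$$
a contradiction. The same argument with $-\nu$ in place of $\nu$, and the same $u$, gives the other sign. ∎

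**Lemma 2.** $T<0$.

*Proof.* For $t<0$, Lemma 1 gives $|A|\le c\,(2\sqrt n\,|t|\,|A|+D)$. If $T=0$, then $|A|\le2cD$ for $t$ near $T$, which is impossible.

If $T>0$, then $\psi>0$ gives $\langle x,\nu\rangle<0$ on $M_0$. At a point of $M_0$ farthest from the origin we have $\langle x,\mathbf n\rangle>0$, so we are in case 2. Since $\langle x,\nu\rangle$ never vanishes, $x\mapsto x/|x|$ is a local diffeomorphism from $M_0$ to $S^n$. As $M_0$ is closed and connected and $n\ge2$, it is a diffeomorphism. This is excluded in case 2. ∎

Thus $0<|T|\le|t|\le1$ along the flow. It follows that $u\le c(2|H|+D)$, and $\psi>0$ gives $H\ge-D/(2|T|)$. After rescaling, we obtain a constant $C$ such that, for all $\lambda\ge1$ and $x,y\in M_t^\lambda$,
$$2|\langle x-y,\nu(x)\rangle|\le C\,(1+|H(x)|)\,|x-y|^2, \tag{3}$$
$$H(x)\ge-C/\lambda. \tag{4}$$

## 4. Curvature bounds for the rescalings

The next lemma says that nearby points with large tangent balls on both sides lie on one graph. It assumes nothing about the other points of the hypersurface.

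**Lemma 3.** *Let $N$ be a closed connected embedded hypersurface with unit normal field $\nu$, and let $K,\delta>0$ satisfy $3K\delta<1$. Let $G\subset N\cap B_\delta(q)$ be a Borel set such that*
$$2|\langle x-y,\nu(x)\rangle|\le K|x-y|^2\qquad\text{for all }x\in G,\ y\in N.$$
*Then $G$ is a Lipschitz graph over a subset of a hyperplane, and $F_{q,\tau}(G)\le(1-2K\delta)^{-1}$ for all $\tau>0$.*

*Proof.* For $x\in G$, the hypothesis says that the open balls of radius $1/K$ centred at $x\pm\nu(x)/K$ miss $N$. All the "$+$" balls lie on one side of $N$, and all the "$-$" balls lie on the other. Balls of opposite signs are therefore disjoint, so for $x,y\in G$,
$$|K(x-y)\pm(\nu(x)+\nu(y))|\ge2 .$$
Adding the squares of these two inequalities gives $K^2|x-y|^2+|\nu(x)+\nu(y)|^2\ge4$. That is,
$$|\nu(x)-\nu(y)|\le K|x-y|\le2K\delta .$$

We may assume that $G$ is nonempty. Let $e$ be the normal at one of its points. For $x,y\in G$,
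$$|\langle x-y,e\rangle|\le\tfrac K2|x-y|^2+2K\delta|x-y|\le3K\delta\,|x-y| .$$
So the orthogonal projection $P$ onto $e^\perp$ is injective on $G$, with Lipschitz inverse. Its Jacobian on $G$ is $\langle\nu,e\rangle\ge1-2K\delta$, and $|Px-Pq|\le|x-q|$. By the area formula,
$$(1-2K\delta)\,F_{q,\tau}(G)\le\int_{e^\perp}\rho_{Pq,\tau}=1.\qquad∎$$

Fix a singular point $x_0$. We record two consequences of monotonicity.

First, $\Lambda=\sup_{q,\tau}F_{q,\tau}(M)$ is finite because $M$ is smooth and closed. By monotonicity and scaling, $F_{q,\tau}(M_t^\lambda)\le\Lambda$ for all $q,\tau,t,\lambda$. Comparing $\rho_{q,\tau}$ with $\rho_{q,2\tau}$ gives, for every $\delta>0$,
$$F_{q,\tau}\big(M_t^\lambda\setminus B_\delta(q)\big)\le2^{n/2}\Lambda\,e^{-\delta^2/8\tau}. \tag{5}$$

Second, the limit $\Theta=\lim_{t\to T}F_{x_0,T-t}(M_t)$ exists, and $F_{0,-t}(M_t^\lambda)\to\Theta$ as $\lambda\to\infty$ for each $t<0$. Put $\phi=H+\langle x,\nu\rangle/(2t)$ on $M_t^\lambda$. For fixed $a<b<0$,
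$$\int_a^b\!\!\int_{M_t^\lambda}\phi^2\rho_{0,-t}\,dt=F_{0,-a}(M_a^\lambda)-F_{0,-b}(M_b^\lambda)\longrightarrow0\qquad(\lambda\to\infty). \tag{6}$$

**Proposition 4.** *For each $R>0$ there is $r>0$ such that $|A|\le C_0/r$ on $M_{-1}^\lambda\cap B_R$ for all sufficiently large $\lambda$.*

*Proof.* Put $K=C(R+3)$. Choose $\delta\in(0,1)$, and then $r\in(0,\frac12)$, so small that
$$3K\delta<1,\qquad(1-2K\delta)^{-1}\le1+\frac\varepsilon3,\qquad2^{n/2}\Lambda\,e^{-\delta^2/(24r^2)}\le\frac\varepsilon3 .$$
These constants do not depend on $\lambda$.

By (6), there are times $s=s(\lambda)\in[-1-3r^2,\,-1-2r^2]$ such that $\int_{M_s^\lambda\cap B_{R+2}}\phi^2\to0$. By Chebyshev's inequality, the area of
$$E=\{x\in M_s^\lambda\cap B_{R+2}:\ |\phi(x)|>1\}$$
tends to $0$.

Let $q\in B_{R+1}$ and $\tau\in[r^2,3r^2]$. We cover $M_s^\lambda$ by three sets.

- On $G=(M_s^\lambda\cap B_\delta(q))\setminus E$ we have $|H|\le1+|x|/2\le R+2$. By (3), Lemma 3 applies and gives $F_{q,\tau}(G)\le1+\varepsilon/3$.
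- For large $\lambda$, independently of $q$ and $\tau$, we have $F_{q,\tau}(E)\le(4\pi r^2)^{-n/2}\operatorname{Area}(E)\le\varepsilon/3$.
- By (5), $F_{q,\tau}(M_s^\lambda\setminus B_\delta(q))\le\varepsilon/3$.

Hence $F_{q,\tau}(M_s^\lambda)\le1+\varepsilon$. If $t\in[-1-r^2,-1]$, then $t-s\in[r^2,3r^2]$. So local regularity applies with $t_0=-1$ at every $p\in M_{-1}^\lambda\cap B_R$. ∎

## 5. Proof of the Theorem

Lemma 2 gives $T<0$. Let $x_0$ be any singular point.

**Smooth convergence with multiplicity one.** Since $M_t^\lambda=\sqrt{-t}\,M_{-1}^{\lambda/\sqrt{-t}}$, Proposition 4 bounds $|A|$ on each compact subset of $\mathbb R^{n+1}\times(-\infty,0)$, uniformly for large $\lambda$. The derivatives of $A$ are then locally bounded too.

In particular, $H$ is now locally bounded at every point. So, by (3), Lemma 3 applies to the whole of $M_t^\lambda\cap B_\delta(q)$, where $\delta$ is independent of $\lambda$ and locally uniform in $(q,t)$. Each such set is therefore a single graph, with uniform estimates.

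By Arzelà–Ascoli, any sequence $\lambda\to\infty$ has a subsequence along which $M_t^\lambda$ converges locally smoothly, with multiplicity one, to a properly embedded flow $\Gamma_t$. We may assume that the normals $\nu$ converge as well. By (6), $\phi=0$ on the limit. This says that $\Gamma_t/\sqrt{-t}$ has zero normal velocity, so $\Gamma_t=\sqrt{-t}\,\Gamma$ with $\Gamma=\Gamma_{-1}$. Together with (4), it also gives
$$H=\tfrac12\langle x,\nu\rangle\ge0\quad\text{on }\Gamma. \tag{7}$$
The bounds $F_{0,\tau}(\Gamma)\le\Lambda$ give polynomial volume growth. The tail estimate (5) gives $F_{0,1}(\Gamma)=\Theta$.

**The limit is neither empty nor a hyperplane.** Otherwise $\Theta\le1$, so $F_{x_0,T-s}(M_s)<1+\varepsilon$ for some $s<T$. By continuity, $F_{q,t-s}(M_s)<1+\varepsilon$ for all $(q,t)$ near $(x_0,T)$. Local regularity, with a fixed small $r$, then bounds $|A|$ near $(x_0,T)$. This is impossible, since $x_0$ is singular.

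**The limit is one cylinder.** By (7) and the classification, each component of $\Gamma$ has the form
$$\mathcal C_V=\{x:\ |P_Vx|^2=2(\dim V-1)\},$$
where $P_V$ is the orthogonal projection onto a nonzero subspace $V$.

Any two such sets meet. Indeed, suppose $V\ne W$ and $\dim V\le\dim W$. On $\mathcal C_V\cap V$ we have $|P_Wx|^2\le2(\dim W-1)$. On the other hand, $|P_Wx|$ is unbounded on the connected set $\mathcal C_V$, because $V^\perp\not\subset W^\perp$. So $\mathcal C_V$ meets $\mathcal C_W$.

Thus $\Gamma$ is connected, and it is a rotation of $S^m(\sqrt{2m})\times\mathbb R^{n-m}$ with $m\ge1$. If $m=n$, then the connected hypersurface $M_{-1}^\lambda$ is eventually a graph over a sphere, so $M$ is diffeomorphic to $S^n$.

**The direction of collapse.** A cylinder has $H\ge0$ only with respect to its outer normal. So, by (7), $\nu$ converges to the outer normal of $\Gamma$. In case 1 we have $\mathbf n=\nu$, and the singularity collapses from inside. In case 2 we have $\mathbf n=-\nu$, and it collapses from outside. ∎

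**Remarks.**

1. Case 2 needs some restriction on $M$. A round sphere of radius greater than $\sqrt{2n}$ about the origin has $\widetilde H<0$ but collapses from inside.
2. As noted in [LS], once the tangent flows are known to be cylinders, [CM2] shows that $\Gamma$ does not depend on the subsequence. The proof above does not use this.
3. Proposition 4 uses (3) but no sign condition on $H$. For a mean convex flow, Lemma 1 with $\psi=H$ gives (3), and (4) is immediate. So the same argument reproves White's theorem [W2] that tangent flows at the first singular time of a closed embedded mean convex flow are multiplicity-one spheres or cylinders.
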